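# Semi-restricted games solved up to an additive constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a semi-restricted game a matrix game $A$ is played repeatedly, and the minimizer must use column $j$ exactly $r_j$ times. We prove that the value is $\mathbb E\max_i(A\Gamma)_i+O_A(1)$, uniformly in $r$, where the $\Gamma_j$ are independent gamma variables of shapes $r_j$. We give explicit strategies for both players that are optimal up to this constant. The formula is exact precisely for the games that Spiro, Surya and Zeng call oblivious, and we classify the oblivious Eulerian tournaments. We settle the four remaining game-theoretic problems of Spiro, Surya and Zeng. We also find the limit law of the score under optimal play, answering a question of Janson.

## 1. Introduction

### 1.1 The game

Let $A\in[-1,1]^{m\times k}$ have rows $a_1,\dots,a_m$. A *deck* is a vector $r\in\mathbb Z_{\ge0}^k$, and $|r|=\sum_jr_j$. Norman and Rei play $|r|$ rounds. In each round Norman chooses a row $i$ and Rei simultaneously chooses a column $j$. The choices are revealed and Rei pays Norman $A_{ij}$. Rei must use column $j$ exactly $r_j$ times, while Norman is unrestricted.

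Put $u(x)=\max_i a_i\cdot x$, and call the maximizing rows the *best responses* to $x$. Let $\mathcal P(T)$ be the set of probability vectors supported in $T\subseteq[k]$. The value $S=S_A$ satisfies $S(0)=0$ and
$$S(r)=\min_{p\in\mathcal P(\operatorname{supp}r)}\Big\{u(p)+\sum_jp_jS(r-e_j)\Big\}.\tag{1}$$
The right side is the value of the matrix game with entries $A_{ij}+S(r-e_j)$. An *optimal strategy* assigns to every deck an optimal mixed move in that game. The game $A$ is *oblivious* if Rei has an optimal strategy that depends only on $\operatorname{supp}r$.

Our digraphs have no loops and at most one arc between any two vertices. A digraph defines the game with $A_{ij}=1$ if $i\to j$, $A_{ij}=-1$ if $j\to i$, and $A_{ij}=0$ otherwise. It is *Eulerian* if $A\mathbf 1=0$. Rock, Paper, Scissors (RPS) is the directed triangle.

### 1.2 Previous results

Blackwell and Hodges [3] studied the $2\times2$ identity matrix as a model of selection bias. Spiro [9] found Rei's optimal strategies in the card guessing games $A=\pm\mathrm{Id}$ and asked for Norman's.

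Spiro, Surya and Zeng [10] began the general theory. (We use the numbering of their arXiv version.) For digraphs they proved the following.

* $u(r)\le S(r)\le u(r)+O_A(|r|^{2/3})$, and the error is $O_A(\sqrt n)$ when $r=n\mathbf 1$.
* $S(n\mathbf 1)=\Theta_A(\sqrt n)$ if $k\ge2$ and $\ker A=\operatorname{span}(\mathbf 1)$. This covers Eulerian tournaments.
* Digraphs on at most three vertices are oblivious, but almost all Eulerian tournaments are not.

Janson [7] proved that $S(n\mathbf 1)\sim\sqrt{27n/4\pi}$ for RPS, and found the limit law of the score when both players are greedy. He remarked that Norman's optimal strategy is likely to be very complicated, and asked whether optimal play has the same limit law as greedy play. I know of no stronger results on these problems.

### 1.3 New results

Let $\Gamma(r)$ have independent coordinates, the $j$th being a sum of $r_j$ independent exponential variables of mean 1. Define
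$$G(r)=\mathbb E\,u(\Gamma(r)).$$

**Norman's gamma strategy.** When the remaining deck is $r$, draw a fresh copy of $\Gamma(r)$ and play the best response to it of least index.

Call a set of rows *$T$-compatible* if all its members are best responses to a single $p\in\mathcal P(T)$.

**Rei's tying strategy.** When the remaining deck is $r$, with support $T$, list the rows in decreasing order of $a_i\cdot r$. Take the longest $T$-compatible initial segment, and play a mixed move $p$ that witnesses its compatibility.

Let $\delta$ be the minimum of $\max_{i\in I}(u(p)-a_i\cdot p)$ over all nonempty $T$, all sets $I$ that are not $T$-compatible, and all $p\in\mathcal P(T)$. If there is no such $I$, put $\delta=2$. By compactness, $0<\delta\le2$.

**Theorem 1.** *For every matrix $A\in[-1,1]^{m\times k}$ and every deck $r$,*
$$G(r)\le S(r)\le G(r)+C_A,\qquad C_A=\frac{32(1+\ln m)}{\delta^2}.$$
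*The gamma strategy earns exactly $G(r)$ in expectation against every strategy of Rei. The tying strategy concedes at most $G(r)+C_A$ against every strategy of Norman.*

The error cannot be improved to $o(1)$ in general. Take the rows $(1,-1)$, $(-1,1)$ and $(\frac12,\frac12)$. Then $G(n,n)=n+o(1)$, but Norman earns $n+\frac12$ by playing the third row until the last round and then winning that round.

From now on $g$ is a standard Gaussian vector in $\mathbb R^k$.

**Corollary 2.**

(a) *Uniformly in $r$, we have $S(r)=\mathbb E\,u\big((r_j+\sqrt{r_j}\,g_j)_j\big)+O_A(1)$. In particular,*
$$u(r)\le S(r)\le u(r)+\sqrt{2|r|\ln m}+O_A(1).$$

(b) *Fix a deck $x$ and let $I(x)$ be its set of best responses. Then*
$$S(nx)=n\,u(x)+c(x)\sqrt n+O(1),\qquad c(x)=\mathbb E\max_{i\in I(x)}\sum_jA_{ij}\sqrt{x_j}\,g_j .$$
*Here $c(x)>0$ unless all rows in $I(x)$ agree on $\operatorname{supp}x$.*

(c) *Every Eulerian digraph with an arc satisfies $S(n\mathbf 1)=c\sqrt n+O(1)$, where $c=\mathbb E\,u(g)>0$.*

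Parts (a) and (c) answer Questions 5.4 and 5.5 of [10] affirmatively. Part (c) extends Janson's asymptotic formula to all Eulerian digraphs, with a bounded error.

Call a row *essential for $T$* if it is a best response throughout some nonempty open subset of $(0,\infty)^T$. Let $K(T)$ be the polytope of those $p\in\mathcal P(T)$ to which every row essential for $T$ is a best response.

**Theorem 3.** *The following are equivalent:*

(i) *$A$ is oblivious;*

(ii) *$S(r)=G(r)$ for all $r$;*

(iii) *$K(T)\ne\emptyset$ for all nonempty $T\subseteq[k]$.*

*When they hold, the gamma strategy is optimal for Norman, and a strategy of Rei is optimal if and only if it plays a point of $K(\operatorname{supp}r)$ at every deck $r\neq0$.*

In particular, the gamma strategy is optimal in RPS and in both card guessing games.

The *carousel* on $\mathbb Z_{2h+1}$, where $h\ge1$, has the arcs $i\to i+1,\dots,i+h$. The cases $h=1,2$ are RPS and Rock, Paper, Scissors, Lizard, Spock. To *substitute* a tournament for a vertex $v$ is to replace $v$ by that tournament, each new vertex inheriting the arcs of $v$. Let $\mathcal C$ be the class of tournaments obtained from a single vertex by repeatedly substituting carousels for vertices.

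**Theorem 4.**

(a) *The path $1\to2\to\dots\to k$ is oblivious. At a deck with support $T$, Rei's optimal mixed moves are exactly those $p\in\mathcal P(T)$ for which there is a $\lambda$ with*
$$p_j=p_{j-2}+\lambda\quad\text{for all }j\in T\setminus\{1\}.$$
*Here $p_0=0$, and $\lambda$ must be $0$ if $T$ has the form $\{1,3,\dots,2s+1\}$.*

(b) *An Eulerian tournament is oblivious if and only if it belongs to $\mathcal C$. On a carousel, it is optimal for Rei to play a stationary distribution of the following Markov chain on $T=\operatorname{supp}r$: jump by $+h$ or $-h$ with equal probability, then take steps of $+1$ while outside $T$.*

Part (a) solves Problem 5.1 of [10]. Problem 5.2 asks whether, on every Eulerian tournament, uniform play is optimal for Rei as long as all her moves are available. It is not.

**Theorem 5.** *Every sufficiently large Paley tournament has a deck of full support at which the uniform mixed move is not optimal for Rei.*

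Finally, let $W$ be a standard Brownian motion in $\mathbb R^k$, and put $\psi(s,x)=\nabla_x\,\mathbb E\,u(x+\sqrt{1-s}\,g)$ for $0\le s<1$.

**Theorem 6.** *Fix an Eulerian tournament on $k\ge3$ vertices and any pair of optimal strategies. Let $X_n$ be Norman's final score from the deck $n\mathbf 1$. Then*
$$\frac{X_n}{\sqrt n}\ \longrightarrow\ \mathbb E\,u(g)+\sqrt V\,Z,\qquad V=k-1-\int_0^1\|\psi(s,W_s)\|_2^2\,ds,$$
*in distribution and with all moments, where $Z$ is standard normal and independent of $W$. The limit has variance $k-1-\operatorname{Var}u(g)$.*

For RPS, the computations in [7, §4] give $\mathbb E\,u(g)=\sqrt{27/4\pi}$ and $\mathbb E\,u(g)^2=2+3\sqrt3/(2\pi)$. The limiting variance under optimal play is therefore $(27-6\sqrt3)/(4\pi)\approx1.32$. Under greedy play it is about $2.68$ [7], so the two limit laws differ.

We do not address the linear-algebraic Question 5.6 of [10], or Janson's variant in which the players maximize their probability of winning.

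**Sources of ideas.** The gamma strategy is a relative of "follow the perturbed leader" [6, 8], applied to the remaining deck instead of the past. Abernethy, Warmuth and Yellin [2] used random playouts to solve a closely related game. For $A=\mathrm{Id}$, our formula and strategy are essentially their coupon-collector formula and strategy. Abernethy and Warmuth [1] extended random playouts to a class of games against budgeted adversaries. Our summation of exponentially small one-round losses resembles the constant-regret arguments of Vera and Banerjee [11]. The implication (i)⇒(iii) in Theorem 3 adapts [10, Lemma 4.2].

## 2. The gamma formula

Let $\iota(x)$ be the best response to $x$ of least index. Put $q_i(r)=\mathbb P(\iota(\Gamma(r))=i)$, so that $q(r)$ is the mixed move of the gamma strategy.

**Lemma 7.** *If $r_j\ge1$, then $G(r)-G(r-e_j)=\sum_iq_i(r)A_{ij}$.*

*Proof.* Write $\Gamma(r)=Y+\xi e_j$, where $Y$ is distributed as $\Gamma(r-e_j)$ and $\xi$ is an independent exponential variable. Condition on $Y$, and put $f(t)=u(Y+te_j)$. This is a maximum of finitely many affine functions. Wherever $f$ is differentiable, every affine function attaining the maximum has slope $f'(t)$. Hence $f'(t)=A_{\iota(Y+te_j),j}$ for all but finitely many $t$. Integration by parts gives
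$$\int_0^\infty f(t)e^{-t}dt-f(0)=\int_0^\infty f'(t)e^{-t}dt .$$
Now average over $Y$. ∎

For $p\in\mathcal P(\operatorname{supp}r)$, define the *defect*
$$d(r,p)=\sum_iq_i(r)\big(u(p)-a_i\cdot p\big)\ \ge0 .$$
Lemma 7 gives
$$u(p)+\sum_jp_jG(r-e_j)=G(r)+d(r,p).\tag{2}$$
Thus $\Delta=S-G$ satisfies $\Delta(0)=0$ and
$$\Delta(r)=\min_{p\in\mathcal P(\operatorname{supp}r)}\Big\{d(r,p)+\sum_jp_j\Delta(r-e_j)\Big\},\tag{3}$$
with the same minimizers as in (1). Below, $r^t$ denotes the deck remaining after $t$ rounds.

**Proof of Theorem 1.** Suppose Norman uses the gamma strategy. If Rei plays $j$ at the deck $r^t$, his conditional expected gain is $G(r^t)-G(r^t-e_j)$ by Lemma 7. These gains telescope to $G(r)$.

Now suppose Rei uses the tying strategy. Consider a deck $r$ with $N=|r|\geq1$ and support $T$. Let $i_1,\dots,i_m$ be her list of rows, $\ell$ the length of her initial segment, and $p$ her mixed move. The vector $r/N$ shows that $\ell\ge1$. The rows $i_1,\dots,i_\ell$ contribute nothing to $d(r,p)$.

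If $\ell<m$, then $\{i_1,\dots,i_{\ell+1}\}$ is not $T$-compatible. The definition of $\delta$, applied to $r/N$, gives
$$u(r)-a_{i_s}\cdot r\ge\delta N\qquad\text{for every }s>\ell .$$
Fix such an $s$, and put $b=a_{i_s}-a_{i_1}\in[-2,2]^k$ and $\theta=\delta/8$. Since $-\ln(1-y)\le y+y^2$ for $|y|\le\frac12$,
$$q_{i_s}(r)\le\mathbb P(b\cdot\Gamma(r)\ge0)\le\prod_j(1-\theta b_j)^{-r_j}\le e^{-\theta\delta N+4\theta^2N}=e^{-\delta^2N/16}.$$
Therefore $d(r,p)\le2\min\{1,me^{-\delta^2N/16}\}$.

Let $p^t$ be Rei's mixed move at $r^t$. Norman's expected score is at most $\mathbb E\sum_tu(p^t)$, which by (2) equals $G(r)+\mathbb E\sum_td(r^t,p^t)$. Each deck size occurs only once during the game, so the last sum is at most
$$2\int_0^\infty\min\{1,me^{-\delta^2y/16}\}\,dy=C_A.\qquad∎$$

**Proof of Corollary 2.** We use the mean central limit theorem [4]. For i.i.d. variables with a finite third moment, the $L^1$ distance between the distribution function of their standardized $n$-term sum and the standard normal distribution function is $O(n^{-1/2})$. The quantile coupling therefore gives
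$$\mathbb E\big|\Gamma_j(r)-r_j-\sqrt{r_j}\,g_j\big|=O(1)$$
uniformly in $r_j$. Since $|u(x)-u(y)|\le\|x-y\|_1$, Theorem 1 gives the first claim of (a). The expected maximum of $m$ centred Gaussian variables of variance at most $|r|$ is at most $\sqrt{2|r|\ln m}$. This gives the upper bound in (a), and the lower bound follows from Jensen's inequality $G(r)\ge u(r)$.

For (b), put $Z_i=\sum_jA_{ij}\sqrt{x_j}\,g_j$ and fix $i_0\in I(x)$. Removing the rows outside $I(x)$ changes the expectation in (a) by at most
$$\sum_{i\notin I(x)}\mathbb E\Big(\sqrt n\,(Z_i-Z_{i_0})-n\big(u(x)-a_i\cdot x\big)\Big)^+=o(1).$$
If $i,l\in I(x)$ differ on $\operatorname{supp}x$, then $c(x)\ge\mathbb E\max(Z_i,Z_l)=\frac12\mathbb E|Z_i-Z_l|>0$.

In (c), every row is a best response to $\mathbf 1$, and an arc $i\to l$ gives $A_{il}\ne A_{ll}$. ∎

## 3. When the formula is exact

Fix $T$. Call $x\in(0,\infty)^T$ *generic* if any two rows that differ on $T$ have different payoffs against $x$. The non-generic points lie in finitely many hyperplanes. The best responses to a generic point agree on $T$ and remain best responses nearby. So the essential rows are exactly the best responses to generic points. This has the following consequences.

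**(E1)** The essential rows include a best response to every $x\ge0$ supported in $T$, since generic points are dense. A row that is the unique best response to such an $x$ is therefore essential.

**(E2)** Suppose a set $I$ of rows includes a best response to every $x\ge0$ supported in $T$. If $p\in\mathcal P(T)$ gives all rows of $I$ the same payoff, then $p\in K(T)$. Indeed, that payoff is $u(p)$, and each essential row agrees on $T$ with a row of $I$.

**(E3)** If $\operatorname{supp}r=T$, then $d(r,p)=0$ if and only if $p\in K(T)$. This holds because $\Gamma(r)$ has a positive density on $(0,\infty)^T$.

**Proof of Theorem 3.** By (3), (E3) and induction on $|r|$, statements (ii) and (iii) are equivalent. When they hold, the minimizers in (3) form the set $K(\operatorname{supp}r)$. This gives (i) and the description of Rei's optimal strategies. Lemma 7 then shows that the gamma strategy is optimal.

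It remains to prove (i)⇒(iii). Suppose an optimal strategy plays $p$ at every deck of support $T$, and that $\gamma=u(p)-a_i\cdot p>0$ for some row $i$ essential for $T$. Choose an open cone $O\subseteq(0,\infty)^T$ of generic points to which $i$ is a best response. Choose an integer point $x\in O$, and $\varepsilon>0$ such that $O$ contains the $\ell^1$-ball of radius $2\varepsilon$ about $x$.

Start from $nx$ with $n$ large. For $t\le\varepsilon n$, the deck $r^t$ has support $T$, and Chebyshev's inequality gives $\Gamma(r^t)\in O$ with probability at least $\frac12$. Thus $d(r^t,p)\ge\gamma/2$. By (3), $\Delta(nx)\ge\lfloor\varepsilon n\rfloor\gamma/2$, which contradicts Theorem 1. Hence $p\in K(T)$. ∎

**Example (card guessing).** For $A=\pm\mathrm{Id}$, the uniform distribution on $T$ lies in $K(T)$ by (E2). So the value is $\mathbb E\max_j\Gamma_j(r)$ for $\mathrm{Id}$ and $-\mathbb E\min_j\Gamma_j(r)$ for $-\mathrm{Id}$. The same argument applies to the matrix with $1$ on the diagonal and $-1$ elsewhere.

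**Proof of Theorem 4(a).** The payoffs of the rows are $\rho_j(x)=x_j-x_{j-2}$ for $2\le j\le k+1$, where $x_0=x_{k+1}=0$.

If $j\notin T$, then $\rho_j\le0$ on nonnegative vectors supported in $T$. If $j\in T\setminus\{1\}$, then $\rho_j$ is essential, because it is the unique best response to the indicator of the longest progression $j,j+2,\dots$ contained in $T$.

Suppose $T$ is not of the form $\{1,3,\dots,2s+1\}$. Then some $j\in T\setminus\{1\}$ has $j-2\notin T$, so $\rho_j(x)=x_j\ge0$. Hence the rows $\rho_j$ with $j\in T\setminus\{1\}$ always include a best response. By (E2), $K(T)$ consists exactly of the points of $\mathcal P(T)$ that tie these rows. Such a point exists: put $p_1=0$, set $p_j=p_{j-2}+1$ successively for $j\in T\setminus\{1\}$, and normalize.

Suppose instead that $T=\{1,3,\dots,2s+1\}$. Then $\rho_2$ vanishes on $\mathbb R^T$. It is essential, being a best response whenever $x_1>x_3>\cdots$. Together with the rows $\rho_j$ for $j\in T\setminus\{1\}$, it always includes a best response. So $\lambda=0$, and $K(T)$ consists of the uniform distribution on $T$.

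Theorem 3 completes the proof. ∎

## 4. Oblivious tournaments: proof of Theorem 4(b)

### 4.1 Every member of $\mathcal C$ is oblivious

We use induction on the number of vertices, the one-vertex case being trivial. Any other member of $\mathcal C$ arises from a carousel on $\mathbb Z_{2h+1}$ by substituting a smaller member $D_b$ of $\mathcal C$ for each vertex $b$. We call the $D_b$ *blocks*.

Fix a nonempty vertex set $T$, and let $T^*$ be the set of indices of blocks that meet $T$. For $x\ge0$ supported in $T$, let $X_b$ be the total mass of $x$ on $D_b$. Let $u_b$ be the best-response payoff in the game $D_b$ against the restriction of $x$, so that $|u_b|\le X_b$.

The best payoff among the rows of block $j-h$ is
$$\rho_j=u_{j-h}+\sum_{s=1}^h(X_{j-h+s}-X_{j-h-s}).$$
Since $j-h-1\equiv j+h$, we obtain
$$\rho_j-\rho_{j-1}=2X_j-(X_{j-h}-u_{j-h})-(X_{j+h}+u_{j+h}).\tag{4}$$
If $j\notin T^*$, this is at most $0$. So $\max_j\rho_j$ is attained at some $j\in T^*$.

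Form a set $I$ of rows as follows. For each $j\in T^*$, take the rows that are essential in the game $D_{j-h}$ for $T\cap D_{j-h}$. If that intersection is empty, take any one row of the block. By (E1), $I$ includes a best response to every $x\ge0$ supported in $T$.

For $b\in T^*$, use induction and Theorem 3 to choose $p^{(b)}\in K_{D_b}(T\cap D_b)$. Let $\lambda_b\in[-1,1]$ be its best-response payoff in $D_b$. Define a Markov chain on $T^*$ with transition matrix $P$ as follows. From $b$, jump to $b+h$ with probability $(1-\lambda_b)/2$ and to $b-h$ with probability $(1+\lambda_b)/2$. Then take steps of $+1$ while outside $T^*$.

Let $X$ be a stationary distribution, and put $p=\sum_bX_bp^{(b)}$. For $j\in T^*$, let $j^-$ be the preceding element of $T^*$ in cyclic order. At $x=p$ we have $u_b=\lambda_bX_b$, so summing (4) over the cyclic interval $(j^-,j]$ gives
$$\rho_j-\rho_{j^-}=2X_j-2(XP)_j=0 .$$
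Thus $p$ ties all the rows of $I$, and $p\in K(T)$ by (E2). Theorem 3 now applies. For a carousel all $\lambda_b$ are $0$, and we recover the stated strategy.

### 4.2 The converse

We prove the following stronger statement by induction on $k$: *an oblivious tournament with $Aw=0$ for some strictly positive vector $w$ belongs to $\mathcal C$.*

Let $k\ge2$. Modulo 2, the matrix $A$ is the identity plus a matrix of rank one. So $A$ has rank at least $k-1$, and $\ker A=\operatorname{span}(w)$.

**Step 1: finding pairs of almost equal rows.** Fix a vertex $z$ and let $T=[k]\setminus\{z\}$. Suppose every row were essential for $T$. A point $p\in K(T)$ would then satisfy $Ap=\lambda\mathbf 1$ for some $\lambda$. Since $w^{\mathsf T}A=0$, we would get $\lambda=0$, so $p$ would be a multiple of $w$. This contradicts $p_z=0$. So some row $v$ is not essential for $T$.

Let $x$ be the indicator of $N^+(v)\setminus\{z\}$, where $N^+(v)$ is the out-neighbourhood of $v$. Add $\frac12e_v$ to $x$ if $v\ne z$. By (E1), some row $b\ne v$ satisfies
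$$a_b\cdot x\ge a_v\cdot x=|N^+(v)\setminus\{z\}|.$$
Hence $b$ beats every vertex of $N^+(v)\setminus\{z\}$. Also $b\to v$. For $v\ne z$ this is forced by the term $\frac12e_v$, and for $v=z$ it holds because $b$ does not beat itself.

So $a_b-a_v$ has entry 1 at $b$ and at $v$, and entry 0 or 2 at every other vertex except possibly $z$. It is orthogonal to $w$, so it has a negative entry. Therefore $z\notin\{b,v\}$, and
$$a_b-a_v=e_b+e_v-2e_z+2\cdot\mathbf 1_Y$$
for some set $Y$ of other vertices.

Let $M$ be the set of vertices at which $w$ is smallest. If $z\in M$, orthogonality to $w$ forces $Y=\emptyset$ and $b,v\in M$. Thus each $z\in M$ has an arc $b\to v$ inside $M$ with
$$a_b-a_v=e_b+e_v-2e_z.\tag{5}$$

**Step 2: finding a substituted carousel.** In (5), $v$ beats all other out-neighbours of $b$, and $b$ is beaten by all other in-neighbours of $v$. So each of $b,v$ determines the other, and together they determine $z$. The maps $z\mapsto b$ and $z\mapsto v$ are therefore bijections of $M$, and the chosen arcs form disjoint directed cycles.

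Let $Q$ be one of these cycles. Summing (5) around $Q$ shows that the vertices $z$ attached to its arcs are exactly the vertices of $Q$. By (5), the rows of $Q$ then agree outside $Q$. Since $w$ is constant on $Q$ and $Aw=0$, the subtournament on $Q$ has equal row sums, so it is Eulerian.

Fix $y\in Q$, and read column $y$ around the cycle, starting at row $y$. By (5), the entries are $0$, then a run of $-1$'s, then a run of $1$'s. The two runs have equal length because $Q$ is Eulerian. So $Q$ induces a carousel.

**Step 3: contracting it.** Contract $Q$ to one vertex $*$. This gives a tournament with matrix $A'$, rows $a_i'$ and best-response function $u'$. Let $\phi$ be the linear map that adds up the coordinates in $Q$. Then
$$a_i\cdot x=a_i'\cdot\phi x\quad(i\notin Q),\qquad \frac1{|Q|}\sum_{i\in Q}a_i\cdot x=a_*'\cdot\phi x.\tag{6}$$
In particular, $A'\phi w=0$ and $u(x)\ge u'(\phi x)$. By induction, it suffices to show that $A'$ is oblivious.

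Let $T'$ be a nonempty set of vertices of $A'$, and let $T$ be its preimage. We claim that if a row of $A'$ is essential for $T'$, then all its preimages are essential for $T$.

If $*\notin T'$, the two games restricted to these columns have the same rows up to repetition, and the claim is clear. Suppose $*\in T'$. Choose a generic $x'$ to which the given row is a best response. Lift it to $x$ by spreading $x'_*$ uniformly over $Q$. This preserves all payoffs. Row $*$ agrees with no other row on $T'$, because it is the only row with a zero in column $*$. There are two cases.

* If the given row is not $*$, the rows of $Q$ are strictly worse than it near $x$. By (6), it is essential for $T$.
* If the given row is $*$, the best responses to $x$ are exactly the rows of $Q$. Their restrictions to $Q$ are distinct and have the same Euclidean norm. So each $i\in Q$ is the unique best response to $x+\varepsilon\,a_i|_Q$ for small $\varepsilon>0$, and is essential.

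This proves the claim. Now take $p\in K(T)$. By the claim and (6), every row essential for $T'$ has payoff $u(p)\ge u'(\phi p)$ against $\phi p$. Hence $\phi p\in K_{A'}(T')$, and $A'$ is oblivious by Theorem 3. ∎

## 5. Uniform play can fail: proof of Theorem 5

The next lemma lets Rei dispose of unwanted cards under cover of a large reserve.

**Lemma 8.** *Let $\emptyset\neq Y\subseteq[k]$ and $\varepsilon\in(0,1)$. Let $H$ be a function on decks with $0\le H(s)\le2|s|$, and with $H(s)=0$ whenever $\operatorname{supp}s\subseteq Y$. Suppose that whenever $\operatorname{supp}s\supsetneq Y$, there is a $p\in\mathcal P(\operatorname{supp}s)$ with*
$$\sum_{j\notin Y}p_j\ge\varepsilon\qquad\text{and}\qquad H(s)\le\sum_jp_jH(s-e_j).$$
*Then, for each fixed $r$, $H(r+L\mathbf 1_Y)$ tends to zero exponentially fast as $L\to\infty$.*

*Proof.* Start from $r+L\mathbf 1_Y$ and remove cards using these distributions. Stop after $L$ steps, or earlier if only cards in $Y$ remain. Before each step all types in $Y$ are still present, so the process is well defined. Along it, $H$ is a submartingale. Hence
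$$H(r+L\mathbf 1_Y)\le2(|r|+kL)\,\mathbb P\big(\mathrm{Bin}(L,\varepsilon)<|r|\big).\qquad∎$$

For a prime $k\equiv3\pmod4$, the Paley tournament on $\mathbb Z_k$ has $i\to j$ when $j-i$ is a nonzero square. It is Eulerian. Given six distinct vertices, each pattern of wins and losses against them is realized by $2^{-6}k+O(\sqrt k)$ other vertices. This is the standard consequence of Weil's character sum bound, as in [5]. We use only that, for large $k$, every pattern occurs.

Suppose, for a contradiction, that uniform play is optimal at every deck of full support. Then
$$S_A(r)=\frac1k\sum_jS_A(r-e_j)\qquad\text{for all }r\ge\mathbf 1.\tag{7}$$
Fix a set $I$ of five vertices, and let $B$ be the $5\times k$ submatrix formed by their rows. Then $B\mathbf 1=0$, and every vector in $\{\pm1\}^I$ is a column of $B$.

**Step 1: (7) also holds for $S_B$.** Let $F$ be the set of all-ones columns of $B$. For a deck $s$, let $s'$ be $s$ with its cards in $F$ removed. Induction in (1) gives $S_B(s)=S_B(s')+|s-s'|$.

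Suppose $\operatorname{supp}s\supsetneq F$, and let $p'$ be optimal at $s'$ in the game $B$. Then
$$p=(1-\varepsilon)\frac{\mathbf 1_F}{|F|}+\varepsilon p'$$
is optimal at $s$ in the game $B$. Every vertex outside $I$ is beaten by some vertex of $F$. So for a small fixed $\varepsilon>0$, all best responses to $p$ in the game $A$ lie in $I$, and $u_A(p)=u_B(p)$.

By (1), Lemma 8 applies to $H=S_A-S_B$ and the set $F$. It gives
$$S_A(r+L\mathbf 1_F)-L|F|\longrightarrow S_B(r)\qquad\text{for every }r.$$
Applying (7) at $r+L\mathbf 1_F$ and letting $L\to\infty$ completes this step.

**Step 2: a polynomial lower bound.** For each $i\in I$, choose a column $y_i$ of $B$ that is $1$ in row $i$ and $-1$ elsewhere. Let $Y=\{y_i:i\in I\}$, so that $B\mathbf 1_Y=-3\cdot\mathbf 1$.

Let $r\ge\mathbf 1$, and let $\pi$ be an optimal mixed move for Norman at $r$ in the game $B$. Then
$$(\pi^{\mathsf T}B)_j\ge S_B(r)-S_B(r-e_j)\qquad\text{for all }j.$$
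Both sides sum to zero over $j$, the right side by Step 1. So equality holds for every $j$, and
$$\sum_{j\in Y}\big(S_B(r)-S_B(r-e_j)\big)=-3 .$$
By Lemma 7 the same identity holds for $G_B$. Hence
$$\Delta_B(r)=\frac15\sum_{j\in Y}\Delta_B(r-e_j)\qquad\text{for all }r\ge\mathbf 1 .$$
Iterate this identity from $\mathbf 1+L\mathbf 1_Y$, and keep only the paths that end at $\mathbf 1$. Since $\Delta_B\ge0$, we get
$$\Delta_B(\mathbf 1+L\mathbf 1_Y)\ge\frac{(5L)!}{5^{5L}(L!)^5}\,\Delta_B(\mathbf 1)\ge\frac{c_0}{L^2}\,\Delta_B(\mathbf 1)\tag{8}$$
for an absolute constant $c_0>0$.

**Step 3: $\Delta_B(\mathbf 1)>0$.** Regard $I$ as the vertex set of the complete bipartite graph $K_{2,3}$. For each of its six edges, choose a column that is $1$ at the two endpoints and $-1$ elsewhere. Call this set of columns $E$.

Each row is the unique best response to the indicator of its incident edges. So all five rows are essential for every $T\supseteq E$. However, no $p\in\mathcal P(E)$ ties all five rows. The edges at each vertex would then have the same total weight, which would have to equal both $\frac12$ and $\frac13$.

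We show by induction on $|s|$ that $\Delta_B(s)>0$ whenever $\operatorname{supp}s\supseteq E$. Let $p$ be a minimizer in (3). If $d(s,p)>0$, we are done. Otherwise $p$ ties all five rows by (E3), so $p_j>0$ for some $j\notin E$. Then $\Delta_B(s)\ge p_j\Delta_B(s-e_j)>0$.

**Step 4: an exponential upper bound.** By the card guessing example, $\Delta_B(s)=0$ if $\operatorname{supp}s\subseteq Y$. If $\operatorname{supp}s\supsetneq Y$, choose $j\in\operatorname{supp}s\setminus Y$ and put
$$v=e_j+\sum_{i\in I}\frac{1-B_{ij}}2\,e_{y_i}.$$
All entries of $Bv$ are equal. So $p=v/\|v\|_1$ has defect zero, and $p_j\ge\frac16$. By (3) and Lemma 8, $\Delta_B(\mathbf 1+L\mathbf 1_Y)$ decays exponentially in $L$. This contradicts (8) and Step 3. ∎

## 6. The limit law: proof of Theorem 6

Let $N=kn$. At the deck $r^t$, let $\pi^t$ and $p^t$ be the mixed moves of Norman and Rei, and let $J_t$ be the column Rei plays.

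**Step 1: conditioning on Rei's moves.** Both strategies depend only on the deck. So, given the whole sequence $(J_t)$, Norman's moves are independent with laws $\pi^t$. Complementary slackness in the matrix game (1) gives, almost surely,
$$\sum_i\pi^t_iA_{iJ_t}=S(r^t)-S(r^{t+1}).$$
Conditionally on $(J_t)$, the score $X_n$ is thus a sum of $N$ independent variables in $[-1,1]$. Its conditional mean is exactly $S(n\mathbf 1)$. Its conditional variance is $nV_n$, where
$$V_n=\frac1n\sum_{t<N}\Big(1-\pi^t_{J_t}-\big(S(r^t)-S(r^{t+1})\big)^2\Big).$$
For fixed $\theta$, the conditional characteristic function of $(X_n-S(n\mathbf 1))/\sqrt n$ is $e^{-\theta^2V_n/2}+O(n^{-1/2})$, uniformly in $(J_t)$. Hoeffding's inequality bounds all moments of this variable uniformly in $n$. By Corollary 2(c), it therefore suffices to show that $V_n\to V$ in distribution.

**Step 2: simplifying $V_n$.** By (3) and Theorem 1, $M_t=C_A-\Delta(r^t)$ is a submartingale with values in $[0,C_A]$. Hence
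$$\sum_t\mathbb E(M_{t+1}-M_t)^2\le\sum_t\big(\mathbb EM_{t+1}^2-\mathbb EM_t^2\big)\le C_A^2 .$$
By Cauchy–Schwarz, replacing $S$ by $G$ changes $V_n$ by $O(n^{-1/2})$ in $L^1$.

We have $\ker A=\operatorname{span}(\mathbf 1)$, and the entries of $Ap$ sum to zero. So there is an $\alpha>0$ such that $u(p)\ge\alpha\|p-\mathbf 1/k\|_1$ for all probability vectors $p$ (see [10, Lemma 3.2]). Round by round, couple $J_t$ with i.i.d. uniform variables $U_t\in[k]$ so that
$$\mathbb P(J_t\ne U_t\mid\text{past})\le u(p^t)/\alpha.\tag{9}$$
The expected number of mismatches is at most $S(n\mathbf 1)/\alpha=O(\sqrt n)$.

By Lemma 7, once $S$ is replaced by $G$ the $t$th summand of $V_n$ is $f_t(J_t)$, where
$$f_t(j)=1-\pi^t_j-\big(q(r^t)^{\mathsf T}A\big)_j^2 .$$
The function $f_t$ is bounded and determined by the past. Replace $J_t$ by $U_t$, and then replace $f_t(U_t)$ by its conditional mean. Each replacement changes $V_n$ by $O(n^{-1/2})$ in $L^1$, the second because the differences are bounded martingale differences. We conclude that
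$$V_n=k-1-\frac1N\sum_{t<N}\big\|q(r^t)^{\mathsf T}A\big\|_2^2+o_{\mathbb P}(1).\tag{10}$$

**Step 3: the scaling limit.** Put $x^t=(r^t-(n-t/k)\mathbf 1)/\sqrt n$. Fix $\varepsilon>0$ and $R<\infty$. Since $A\mathbf 1=0$ and the rows of $A$ are distinct, the central limit theorem for $\Gamma(r^t)$ gives
$$q_i(r^t)=\mathbb P\Big(\iota\big(x+\sqrt{1-t/N}\,g\big)=i\Big)\Big|_{x=x^t}+o(1),\tag{11}$$
uniformly over $t\le(1-\varepsilon)N$ and $\|x^t\|_2\le R$. In the same range it follows that
$$q(r^t)^{\mathsf T}A=\psi(t/N,x^t)+o(1).$$

The rows are distinct and have equal norms, so row $i$ is the unique best response near $a_i$. The probabilities in (11) are therefore bounded below: for large $n$, $q_i(r^t)\ge\eta$ for some $\eta=\eta(\varepsilon,R)>0$. In this range,
$$d(r^t,p^t)\ge\eta\sum_i\big(u(p^t)-a_i\cdot p^t\big)=\eta k\,u(p^t).$$

Let $\tau$ be the first time at which $(t,x^t)$ leaves the range. By (3), $\mathbb E\sum_td(r^t,p^t)=\Delta(n\mathbf 1)\le C_A$. So by (9), the expected number of mismatches before $\tau$ is at most $C_A/(\alpha\eta k)$, which does not depend on $n$. Up to time $\tau$, the process $x^t$ is therefore uniformly within $o_{\mathbb P}(1)$ of
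$$\tilde x^t=-\frac1{\sqrt n}\sum_{t'<t}\big(e_{U_{t'}}-\mathbf 1/k\big).$$

By Donsker's theorem, $\tilde x^{\lfloor sN\rfloor}$ converges in distribution to $\Pi W_s$, where $\Pi$ is the orthogonal projection onto $\mathbf 1^\perp$. Letting $R\to\infty$ gives the same convergence for $x^{\lfloor sN\rfloor}$ on $[0,1-\varepsilon]$.

The function $\psi$ is bounded, is continuous for $s<1$, and satisfies $\psi(s,\Pi x)=\psi(s,x)$. The last $\varepsilon N$ terms of (10) contribute $O(\varepsilon)$. The continuous mapping theorem, followed by $\varepsilon\to0$, now gives $V_n\to V$ in distribution.

Finally, Itô's formula gives
$$u(W_1)=\mathbb E\,u(g)+\int_0^1\psi(s,W_s)\cdot dW_s .$$
By the Itô isometry, $\mathbb EV=k-1-\operatorname{Var}u(g)$. ∎
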